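# On unitary quantum transport in a Hilbert bundle over curved spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a quantum transport law for a massive spinless particle in Prugovečki's Hilbert bundle over an arbitrary globally hyperbolic spacetime. The law is obtained by contracting the Poincaré covariant derivative with the probability current of stochastic quantum mechanics. We prove that an associated time-sliced phase space path integral, taken over broken timelike geodesics with the contact point measure, converges strongly. Its limit is unitary, causal, Poincaré gauge covariant and independent of the foliation. In flat space it reproduces parallel transport on the one-particle states, which form an isolated mass shell. In curved spacetime it reproduces the geometric optics solutions of the Klein–Gordon equation with error $O(1/m)$. Our short-time step differs from the one postulated by Prugovečki, about whose convergence we make no claim.

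## 1. Introduction

This paper concerns the propagation of states in Prugovečki's formulation of quantum mechanics in curved spacetime [1]. That formulation attaches a copy of the flat-space one-particle Hilbert space to each event. A section of the resulting bundle determines a probability amplitude on phase space, and the dynamics is meant to follow from parallel transport and a sum over broken geodesics.

Drechsler and Tuckey [2] proved that quantum transport equals parallel transport when the base is Minkowski space. For a curved base they showed that Prugovečki's time-sliced propagator is Poincaré gauge covariant if its measure is read as a "contact point measure". That argument takes the existence of the limit for granted. They also pointed out that the propagator depends on a choice of foliation.

Prugovečki [3] gave the measure explicitly and obtained gauge covariance by another route. Parallel transport over Robertson–Walker spacetimes was studied in [3, 4], spin and torsion were included in [5], and arbitrary frames in flat spacetime were treated in [6]. There is also a rigorous theory of conserved positive currents for a scalar particle in Minkowski space [7–10]. To our knowledge, none of this work yields a propagator that is shown to exist and to conserve probability on a general curved spacetime.

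We construct such a propagator. Instead of requiring the covariant derivative of a section to vanish, we require only that its contraction with the probability current vanish. This gives an infinite-component first-order equation of the type introduced by Majorana and by Gel'fand and Yaglom [11, 12]. The central observation is that its mass term is Hermitian and is bounded by the probability density. Every step of the corresponding path integral is then a contraction, and the limit can be controlled without symmetry or curvature assumptions. For this we use Friedrichs' mollifier method [13] and ideas familiar from Chernoff and Zeno product formulae [14, 15].

The result has two limitations. First, we replace the short-time step of [1–3] by a different one, built from the same connection and measure. Second, our transport acts on all square-integrable sections over a Cauchy surface. In flat space these include states off the mass shell, and in curved spacetime we do not claim exact agreement with the Klein–Gordon equation.

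The paper is arranged as follows. Section 2 recalls the bundle, and section 3 constructs the mass term. Section 4 defines the transport law and states the main theorem, which is proved in sections 5 and 6. Sections 7 and 8 compare the law with parallel transport and with the Klein–Gordon equation. Section 9 concludes.

We use signature $(+,-,-,-)$ and set $\hbar=c=1$. Sesquilinear forms are antilinear in their first argument.

## 2. Phase space wavefunctions and sections of the Hilbert bundle

Let $V^+$ be the hyperboloid of future unit vectors, with measure $d\Omega=d^3v/2v^0$. Fix the mass $m>0$ and the fundamental length $\ell>0$, and put

$$\kappa=\ell m,\qquad \eta_u(v)=e^{-\kappa\,u\cdot v},\qquad u,v\in V^+ .$$

The one-particle space $\mathcal F$ consists of the functions

$$\psi(q-i\ell v)=\int e^{-im\,u\cdot q}\,\eta_u(v)\,\varphi(u)\,d\Omega(u),\qquad \varphi\in L^2(V^+). \tag{1}$$

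Its norm is the $L^2$ norm on $\sigma\times V^+$ for the measure

$$d\Sigma=2\,(n\cdot v)\,d\sigma\,d\Omega(v), \tag{2}$$

where $\sigma$ is a spacelike hyperplane with future unit normal $n$. This norm is a constant multiple of $\|\varphi\|$.

Let $M$ be a smooth, oriented, time-oriented, globally hyperbolic four-dimensional spacetime. The Hilbert bundle $\mathcal H$ is associated to the Poincaré frame bundle and has fibre $\mathcal F$. If the origin of each frame is placed at the point of contact, a section of $\mathcal H$ is a function $\varphi(x,u)$, with $u$ in the hyperboloid $V_x^+\subset T_xM$. Its probability amplitude is

$$\Psi(x,v)=\int\eta_u(v)\,\varphi(x,u)\,d\Omega(u). \tag{3}$$

This amplitude is independent of the Poincaré gauge and determines the section [2, §3]. The Poincaré covariant derivative is

$$D_\mu\varphi=\nabla_\mu\varphi+im\,u_\mu\varphi , \tag{4}$$

where $\nabla_\mu$ differentiates with the velocity argument parallel transported by the Levi-Civita connection [3, §3]. In Minkowski space the parallel sections have amplitudes $\Psi(x,v)=\psi(x-i\ell v)$, with $\psi\in\mathcal F$.

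By a *Cauchy surface* we mean a smooth spacelike one. A *foliation* is the family of level sets $\sigma_t$ of a smooth function $t$ from $M$ onto $\mathbb R$, with future timelike gradient, whose level sets are all Cauchy surfaces. Every Cauchy surface is a leaf of some foliation [16]. The lapse $N$ is defined by $n=N\nabla t$, so that $d\mathrm{vol}=N\,dt\,d\sigma$.

For compact $C\subset M$, the set $J(C)=J^+(C)\cup J^-(C)$ is closed, and $J^\pm(C)\cap J^\mp(\sigma)$ is compact for every Cauchy surface $\sigma$.

Formula (2) also defines a measure on $\Sigma_\sigma=\{(x,v):x\in\sigma,\ v\in V_x^+\}$ for a Cauchy surface in $M$. This is the contact point measure in the form given in [3, eq. (4.1b)]. The geodesic flow, whose generator is $X=v^\mu\nabla_\mu$, maps $\Sigma_\sigma$ diffeomorphically onto $\Sigma_{\sigma'}$. By Liouville's theorem it preserves $d\Sigma$ [17].

## 3. The probability current and the mass form

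The probability current defines the Hermitian forms

$$\gamma^a(\chi,\chi')=2\int v^a\,\overline{\chi(v)}\,\chi'(v)\,d\Omega(v),\qquad \gamma_n=n_a\gamma^a\quad(n\in V^+).$$

The inner products $\gamma_n$ are all equivalent, and $\gamma^0$ is the inner product of $L^2(\mathbb R^3,d^3v)$. Let $\mathfrak h$ be the closed span of the functions $\eta_u$ in this space. Amplitudes (3) with smooth compactly supported $\varphi$ are dense in $\mathfrak h$.

The Lorentz group acts on $\mathfrak h$ by the bounded operators $(\rho(\Lambda)\chi)(v)=\chi(\Lambda^{-1}v)$, and

$$\rho(\Lambda)\eta_u=\eta_{\Lambda u},\qquad \gamma^a(\rho(\Lambda)\chi,\rho(\Lambda)\chi')=\Lambda^a{}_c\,\gamma^c(\chi,\chi'). \tag{5}$$

**Lemma 1.** *There is a unique bounded form $b$ on $\mathfrak h$ such that*

$$b(\chi,\eta_u)=u_a\gamma^a(\chi,\eta_u)\qquad(\chi\in\mathfrak h,\ u\in V^+). \tag{6}$$

*It is Hermitian and Lorentz invariant, and for every $n\in V^+$,*

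$$|b(\chi,\chi)|\le\gamma_n(\chi,\chi). \tag{7}$$

*Moreover, there is $\delta\in(0,1)$, depending only on $\kappa$, such that*

$$b(\chi,\chi)\le(1-\delta)\,\gamma_n(\chi,\chi)\quad\text{whenever}\quad\gamma_n(\eta_n,\chi)=0. \tag{8}$$

*Proof.* Since $\eta_u\eta_{u'}$ depends only on $v\cdot(u+u')$, Lorentz covariance gives

$$\gamma^a(\eta_u,\eta_{u'})=G(u\cdot u')\,(u+u')^a \tag{9}$$

with $G$ real. Thus (6) requires $b(\eta_u,\eta_{u'})=(1+u\cdot u')\,G(u\cdot u')$. This defines an invariant Hermitian form on formal finite sums $\chi=\sum_jc_j\eta_{u_j}$. By invariance we may take $n=(1,0,0,0)$.

For $z\in\mathbb C^4$ introduce the energy form

$$W_v(z)=2\,\mathrm{Re}\big[\overline{(v\cdot z)}\,z^0\big]-v^0\,\bar z\cdot z .$$

Write $z=\beta v+w$ with $v\cdot w=0$, and put $|w|^2=-\bar w\cdot w$. Then $|w^0|\le|\vec v|\,|w|$. Minimising over $\beta$ gives

$$W_v(z)=v^0(|\beta|^2+|w|^2)+2\,\mathrm{Re}(\bar\beta w^0)\ \ge\ |w|^2/v^0 . \tag{10}$$

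Given a finite sum $\chi$, set $\xi^a=\sum_jc_ju_j^a\eta_{u_j}$ and $G_{ij}=G(u_i\cdot u_j)$. By (9),

$$\begin{aligned}
2\int W_v(\xi)\,d\Omega
&=\sum_{i,j}\bar c_ic_j\,G_{ij}\,\big(u_i^au_j^0+u_j^au_i^0-n^a\,u_i\cdot u_j\big)(u_i+u_j)_a\\
&=\sum_{i,j}\bar c_ic_j\,G_{ij}\,(u_i^0+u_j^0)=\gamma^0(\chi,\chi).
\end{aligned}$$

We also have $b(\chi,\chi)=2\int\bar\chi\,(v\cdot\xi)\,d\Omega$ and

$$W_v(\xi\mp n\chi)=W_v(\xi)\mp2\,\mathrm{Re}\big[\bar\chi\,(v\cdot\xi)\big]+v^0|\chi|^2 .$$

Combining these relations,

$$\gamma^0(\chi,\chi)\mp b(\chi,\chi)=\int W_v(\xi\mp n\chi)\,d\Omega\ \ge0 . \tag{11}$$

This proves (7) for finite sums. Hence $b$ depends only on the functions that the sums represent, and it extends uniquely to $\mathfrak h$.

To prove (8), note that the derivative of $e^{\kappa v^0}\chi$ along a vector $w$ tangent to $V^+$ is $-\kappa e^{\kappa v^0}\,w\cdot(\xi-n\chi)$. By (10) and (11),

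$$\kappa^2(\gamma^0-b)(\chi,\chi)\ge\int e^{-2\kappa v^0}\,\big|d(e^{\kappa v^0}\chi)\big|^2\,\frac{d\Omega}{v^0}, \tag{12}$$

where the gradient is measured in the hyperbolic metric. The unit radial vector is $v^0\partial_y$, with $y=|\vec v|$. Keep only this component, integrate the cross term by parts, and use $\mathrm{div}(\vec v/v^0)\le3/v^0$. This gives

$$\begin{aligned}
(\gamma^0-b)(\chi,\chi)&\ge\frac1{2\kappa^2}\int\Big|\partial_y\chi+\frac{\kappa y}{v^0}\chi\Big|^2d^3v\\
&\ge\frac12\int\Big(\frac{y^2}{(v^0)^2}-\frac3{\kappa v^0}\Big)|\chi|^2\,d^3v .
\end{aligned}\tag{13}$$

If (8) failed, there would be finite sums $\chi_j\perp\eta_n$ of unit norm with $(\gamma^0-b)(\chi_j,\chi_j)\to0$. By (12) and the Poincaré inequality on balls, a subsequence would converge in $L^2_{\rm loc}$, and weakly in $L^2$, to a multiple of $\eta_n$. Orthogonality forces that multiple to be zero. The weight in the last integral of (13) is bounded and tends to $1$ at infinity. The last expression in (13) would therefore tend to $1/2$, which is a contradiction. ∎

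We write $\Gamma^a$ and $B$ for the bounded self-adjoint operators on $\mathfrak h$ that represent $\gamma^a$ and $b$ in the inner product $\gamma^0$. Thus $\Gamma^0=1$ and $\|B\|=1$. The number $1$ is a simple isolated eigenvalue of $B$.

## 4. Quantum transport in curved spacetime

By Lorentz covariance, the construction of section 3 gives a space $\mathfrak h_x$ of functions on $V_x^+$ at each event. It carries forms $\gamma^\mu$ and $b$, both parallel for the Levi-Civita connection.

The condition $D_\mu\varphi=0$ is overdetermined in curved spacetime. We weaken it by taking the amplitude of $D_\mu\varphi$ and contracting it with $\gamma^\mu$. By (3), (4) and (6), the result is

$$\gamma^\mu(\chi,\nabla_\mu\Psi)+im\,b(\chi,\Psi)=0\qquad\text{for all }\chi\in\mathfrak h_x . \tag{14}$$

This is our quantum transport law. Its mass term is forced by the flat theory, since (6) says exactly that the plane waves $e^{-imu\cdot x}\eta_u$ solve (14).

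Call $\Phi(x,v)$ a *regular section* if it is smooth, $\Phi(x,\cdot)\in\mathfrak h_x$, and all its derivatives in a local frame decrease faster than any power of $v^0$, locally uniformly in $x$. A *test section* is a regular section with compact support in $x$. Put

$$\mathcal E(\Phi,\Psi)=\gamma^\mu(\nabla_\mu\Phi,\Psi)+b(im\Phi,\Psi).$$

A *solution* is a locally square-integrable section $\Psi$ of the spaces $\mathfrak h_x$, supported in $J(C)$ for some compact $C$, such that

$$\int_M\mathcal E(\Phi,\Psi)\,d\mathrm{vol}=0\quad\text{for all test sections }\Phi. \tag{15}$$

This is the weak form of (14).

For a Cauchy surface $\sigma$, let $\mathcal K_\sigma\subset L^2(\Sigma_\sigma,d\Sigma)$ be the closed subspace of functions with values in the spaces $\mathfrak h_x$. It is the completion of the smooth compactly supported sections $\varphi$ over $\sigma$ in the norm given by their total probability.

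Given a foliation, we use three operators:

- $\Pi_t$ is the orthogonal projection onto $\mathcal K_{\sigma_t}$. It acts separately at each $x$.
- $B_t$ represents $b$ at each $x\in\sigma_t$ in the inner product $\gamma_n$.
- $T(t',t):L^2(\Sigma_{\sigma_t})\to L^2(\Sigma_{\sigma_{t'}})$ carries function values unchanged along the geodesic flow. It is unitary.

The short-time step is

$$A(t',t)=\Pi_{t'}\;T(t',t)\;\exp\!\big(-im(t'-t)NB_t\big). \tag{16}$$

The operator $T$ comes from the Lorentz part of the connection (4), and the exponential comes from its translational part. The projection returns the result to the space of amplitudes of the bundle. By Lemma 1, $A(t',t)$ is a contraction from $\mathcal K_{\sigma_t}$ to $\mathcal K_{\sigma_{t'}}$.

A product of such steps is a sum over broken timelike geodesics. Each segment is tangent to its velocity variable. The velocity can change at the vertices, which are integrated with $d\Sigma$.

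**Theorem 1.** *For all Cauchy surfaces $\sigma,\sigma'$ of $M$ there are unitary operators $Q(\sigma',\sigma):\mathcal K_\sigma\to\mathcal K_{\sigma'}$ with the following properties.*

*(a) Take any foliation with $\sigma=\sigma_{t_0}$ and $\sigma'=\sigma_{t'}$, where $t_0<t'$. As the mesh of the partition $t_0<t_1<\dots<t_r=t'$ tends to zero,*

$$A(t_r,t_{r-1})\cdots A(t_1,t_0)f\ \longrightarrow\ Q(\sigma',\sigma)f \tag{17}$$

*in norm, for every $f\in\mathcal K_\sigma$. In particular, the limit is independent of the foliation.*

*(b) $Q(\sigma'',\sigma')\,Q(\sigma',\sigma)=Q(\sigma'',\sigma)$.*

*(c) If $f$ has compact support in $x$, there is a unique solution $\Psi$ with value $f$ on $\sigma$. Its value on $\sigma'$ is $Q(\sigma',\sigma)f$. The current $j^\mu=\gamma^\mu(\Psi,\Psi)$ is conserved, and is future directed wherever it is nonzero.*

*(d) If $f$ is supported over a compact set $C\subset\sigma$, then $Q(\sigma',\sigma)f$ is supported over $C'=J(C)\cap\sigma'$. For every $f\in\mathcal K_\sigma$,*

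$$\|1_Cf\|\le\|1_{C'}Q(\sigma',\sigma)f\|.$$

The value of a solution on a Cauchy surface is defined in Lemma 3 below.

Since (16) acts on gauge-independent amplitudes, gauge covariance is automatic. In a Poincaré gauge $s$, write $Q^s$ for $Q$ expressed in terms of the wavefunctions in the standard fibre. A change of gauge acts on those wavefunctions by the Poincaré representation $U(g(x))$ and leaves (3) fixed. On the completed spaces we therefore have

$$Q^{s'}(\sigma',\sigma)=U(g|_{\sigma'})\;Q^s(\sigma',\sigma)\;U(g|_\sigma)^{-1}.$$

This is the operator form of the endpoint covariance in [2], now for a limit that is proved to exist.

## 5. Conservation of probability and uniqueness

The derivative $\nabla_\mu$ contains unbounded Lorentz generators. We avoid them by working on the frame bundle, where (14) has constant bounded operator coefficients.

**Lemma 2.** *Every solution satisfies $\nabla_\mu j^\mu=0$ in the sense of distributions.*

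*Proof.* Let $O$ be the bundle of oriented, time-oriented orthonormal frames. Give it the measure $d\mathrm{vol}\,d\Lambda$, where $d\Lambda$ is Haar measure. The standard horizontal vector fields $E_a$ [18] preserve this measure.

A section lifts to a function $\hat\Psi:O\to\mathfrak h$ by $\hat\Psi(e)(v)=\Psi(x,v^ae_a)$. The lift satisfies $\hat\Psi(e\Lambda)=\rho(\Lambda)^{-1}\hat\Psi(e)$, and $\nabla_a$ lifts to $E_a$.

For $F\in C_c^\infty(O)$ and $u\in V^+$, the function

$$\hat\Phi(e)=\int F(e\Lambda)\,\eta_{\Lambda u}\,d\Lambda$$

is the lift of a test section. We have $(E_aF)(e\Lambda)=\Lambda^c{}_a\,E_c[F(\,\cdot\,\Lambda)](e)$. Together with (5) and the invariance of $b$, this turns (15) into

$$\int_O\Big[\gamma^a\big((E_aF)\eta_u,\hat\Psi\big)+b(imF\eta_u,\hat\Psi)\Big]=0 .$$

The $\eta_u$ span a dense subspace of $\mathfrak h$. Hence, as distributions on $O$,

$$(\Gamma^aE_a+imB)\hat\Psi=0 .$$

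In a chart of $O$, let $\mathcal J_\epsilon$ be convolution with a scalar mollifier. Friedrichs' lemma [13] states that the commutators $[E_a,\mathcal J_\epsilon]$ are locally uniformly bounded on $L^2$ and tend strongly to zero. Tensoring with the identity gives the same statement for $\mathfrak h$-valued functions.

The operators $\Gamma^a$ and $B$ commute with $\mathcal J_\epsilon$. The smooth functions $w_\epsilon=\mathcal J_\epsilon\hat\Psi$ therefore satisfy

$$r_\epsilon:=(\Gamma^aE_a+imB)w_\epsilon=\Gamma^a[E_a,\mathcal J_\epsilon]\hat\Psi\to0\quad\text{in }L^2_{\rm loc}.$$

By self-adjointness,

$$E_a\langle w_\epsilon,\Gamma^aw_\epsilon\rangle=2\,\mathrm{Re}\langle w_\epsilon,r_\epsilon\rangle\to0\quad\text{in }L^1_{\rm loc}.$$

Since $w_\epsilon\to\hat\Psi$ in $L^2_{\rm loc}$, we obtain $E_a\langle\hat\Psi,\Gamma^a\hat\Psi\rangle=0$. The left side is the lift of $\nabla_\mu j^\mu$. ∎

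Given a foliation, identify $M$ with $\mathbb R\times\sigma_0$ along the normal curves. Oriented three-manifolds are parallelisable, so there is a global orthonormal frame with $e_0=n$. Using this frame and absorbing the square root of the volume density, we identify all the spaces $\mathcal K_{\sigma_t}$ with $\mathcal K=L^2(\sigma_0;\mathfrak h)$. The operators $\Pi_t$ and $B_t$ are then independent of $t$.

For a regular section $\Phi$, write $\Phi_t$ for its restriction to a leaf, and define

$$Y=\frac{N}{n\cdot v}X,\qquad \Theta_t=(Y\Phi)_t+imNB_t\Phi_t . \tag{18}$$

For a test section, $\Phi_t$ and $\Theta_t$ are norm continuous in $t$, and

$$\int_{\sigma_t}\mathcal E(\Phi,f)\,N\,d\sigma=\langle\Theta_t,f\rangle\qquad(f\in\mathcal K).$$

For each $t$, the restrictions of test sections are dense in $\mathcal K$.

**Lemma 3.** *Let $\Psi$ be a solution. For each Cauchy surface $\sigma$ there is a unique $\Psi_\sigma\in\mathcal K_\sigma$, called the value of $\Psi$ on $\sigma$, such that*

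$$\langle\Phi|_\sigma,\Psi_\sigma\rangle=-\int_{J^+(\sigma)}\mathcal E(\Phi,\Psi)\,d\mathrm{vol} \tag{19}$$

*for all test sections $\Phi$. There is a number $\nu(\Psi)$ such that $\|\Psi_\sigma\|\le\nu(\Psi)$ for every $\sigma$. On almost every leaf of any foliation, $\Psi_\sigma$ is the restriction of $\Psi$ and has norm $\nu(\Psi)$. If $\Psi_\sigma=0$ for one $\sigma$, then $\Psi=0$.*

*Proof.* Take two foliations $t$ and $\tilde t$. Let $\theta$ and $\tilde\theta$ be smooth functions on $\mathbb R$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. The restriction of $\theta(t)-\tilde\theta(\tilde t)$ to $J(C)$ has compact support. Lemma 2 then gives

$$\int\theta'(t)\,\|\Psi_t\|^2\,dt=\int\tilde\theta'(\tilde t)\,\|\Psi_{\tilde t}\|^2\,d\tilde t .$$

As $\theta$ and $\tilde\theta$ are arbitrary, both norms equal one constant $\nu(\Psi)$ almost everywhere.

Apply (15) to $\theta(t)\Phi$. For almost every $t$ we find

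$$\langle\Phi_t,\Psi_t\rangle=-\int_t^\infty\langle\Theta_s,\Psi_s\rangle\,ds .$$

The right side is continuous in $t$, so it is bounded by $\nu(\Psi)\|\Phi_t\|$ for every $t$. It therefore defines a vector $\Psi_{\sigma_t}$ of norm at most $\nu(\Psi)$ that satisfies (19). By separability this vector equals $\Psi_t$ almost everywhere. Formula (19) involves no foliation, and every Cauchy surface is a leaf of one.

Finally, suppose $\Psi_\sigma=0$. By (19), $1_{J^+(\sigma)}\Psi$ is itself a solution. It vanishes on all earlier leaves of a foliation containing $\sigma$, so its constant $\nu$ is zero and it vanishes identically. The same argument applies to $1_{J^-(\sigma)}\Psi$. ∎

## 6. Convergence of the path integral

We now prove Theorem 1. Fix a foliation and a test section $\Phi$, and let $\epsilon=t'-t$ have either sign. The vector field $Y$ generates the geodesic flow parametrised by $t$. Taylor's formula along this flow reads

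$$T(t,t')\Phi_{t'}=\Phi_t+\epsilon\,(Y\Phi)_t+\int_t^{t'}(t'-s)\,T(t,s)(Y^2\Phi)_s\,ds .$$

The coefficients of $Y$ grow polynomially in $v$, so $\|(Y^2\Phi)_s\|$ is bounded. Since $T$ is unitary, the remainder is $O(\epsilon^2)$ in norm. Also $\Pi_{t'}\Phi_{t'}=\Phi_{t'}$, $\|B_t\|=1$, and $N$ is bounded on the support of $\Phi$. Expanding the exponential in (16) gives

$$\langle\Phi_{t'},A(t',t)f\rangle=\langle\Phi_t,f\rangle+\epsilon\,\langle\Theta_t,f\rangle+O(\epsilon^2)\|f\| , \tag{20}$$

uniformly in $t$ and in $f\in\mathcal K$.

Let $f\in\mathcal K_\sigma$ be supported over a compact set $C\subset\sigma=\sigma_{t_0}$. Take any sequence of partitions of $[t_0,t']$ with mesh tending to zero. Extend them to locally finite partitions $\Delta$ of $\mathbb R$ whose mesh also tends to zero.

Starting from $f$, apply (16) successively both forwards and backwards in time. Let $\Psi^\Delta_t\in\mathcal K$ be the vector obtained at the last partition point reached in going from $t_0$ to $t$. Then $\|\Psi_t^\Delta\|\le\|f\|$. Summing (20) gives

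$$\langle\Phi_t,\Psi_t^\Delta\rangle-\langle\Phi_{t_0},f\rangle=\int_{t_0}^t\langle\Theta_s,\Psi_s^\Delta\rangle\,ds+o(1), \tag{21}$$

locally uniformly in $t$.

Choose $\Phi_t=\chi$ on a compact time interval, with $\chi$ running through a countable dense set of restrictions of test sections. By (21), the functions $\langle\chi,\Psi_t^\Delta\rangle$ are uniformly Lipschitz up to errors that tend to zero. The Arzelà–Ascoli theorem and a diagonal argument give a subsequence with $\Psi_t^\Delta\to\Psi_t$ weakly for every $t$.

The limit is weakly continuous, satisfies $\|\Psi_t\|\le\|f\|$, and obeys (21) without the error term. Each step (16) moves supports only along timelike geodesics, so $\Psi$ is supported in the closed set $J(C)$. Letting $t\to\pm\infty$ in (21) shows that $\Psi$ is a solution. Its value on $\sigma$ is $f$, and its value on $\sigma_t$ is $\Psi_t$.

By Lemma 3 this solution is unique. Moreover,

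$$\nu(\Psi)\le\|f\|=\|\Psi_\sigma\|\le\nu(\Psi),$$

so equality holds throughout.

Now let $\sigma'$ be any Cauchy surface. By (19), $\Psi_{\sigma'}$ is supported over the compact set $J(C)\cap\sigma'$. Repeat the construction from $\sigma'$ with initial value $\Psi_{\sigma'}$. By uniqueness it reproduces $\Psi$. Hence

$$\|\Psi_{\sigma'}\|=\nu(\Psi)=\|f\|.$$

Define $Q(\sigma',\sigma)f=\Psi_{\sigma'}$. This map is linear and isometric, and it obeys (b) by uniqueness. It therefore extends to a unitary operator with inverse $Q(\sigma,\sigma')$. Statement (c) follows from Lemmas 2 and 3 and the definition of $\gamma^\mu$.

For (a), every weak limit point of the products in (17) equals $Q(\sigma',\sigma)f$, so the products converge weakly. Their norms are at most $\|f\|$, which is the norm of the limit. They therefore converge in norm. Since the products are contractions, convergence extends from compactly supported $f$ to all of $\mathcal K_\sigma$.

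The support statement in (d) has been proved. It says that $1_{C'}Q1_C=Q1_C$. Thus the projection $Q1_CQ^*$ is dominated by $1_{C'}$, which is the stated inequality. ∎

## 7. Comparison with parallel transport and the flat space limit

For a regular section $\Psi$, form $\Theta_t$ as in (18) and put $R_t=\Pi_t\Theta_t$. At each point of $\sigma_t$,

$$\gamma_n(\chi,R_t)=N\big[\gamma^\mu(\chi,\nabla_\mu\Psi)+im\,b(\chi,\Psi)\big].$$

Thus $R_t$ is $N$ times the contracted Poincaré covariant derivative of the section.

**Proposition 1.** *If $\Psi$ is regular and $\Psi_t$ is square integrable, then for $t<t'$,*

$$\|\Psi_{t'}-Q(\sigma_{t'},\sigma_t)\Psi_t\|\le\int_t^{t'}\|R_s\|\,ds . \tag{22}$$

*If $\Psi$ satisfies (14) and is square integrable on $\sigma$, then $\Psi|_{\sigma'}=Q(\sigma',\sigma)\Psi|_\sigma$ for every Cauchy surface $\sigma'$. This holds in particular for every parallel regular section that is square integrable on $\sigma$.*

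*Proof.* Let $\Psi'$ be the solution with a compactly supported value $f'$ on the final surface. Its support between the two surfaces is compact. Multiply $\Psi$ by a cutoff equal to $1$ near that set, and use the product as the test section in (19) for both surfaces. Subtraction gives

$$\langle\Psi_{t'}-Q(\sigma_{t'},\sigma_t)\Psi_t,\,f'\rangle=\int_t^{t'}\langle R_s,\Psi'_s\rangle\,ds .$$

Since $\|\Psi'_s\|=\|f'\|$, this proves (22). If (14) holds, then $\mathcal E(\Psi,\Psi')=0$, and the same subtraction works for any two Cauchy surfaces. ∎

We now specialise to Minkowski space. For $\psi\in\mathcal F$, let $\iota_\sigma\psi$ be the restriction of $\psi(x-i\ell v)$ to $\Sigma_\sigma$.

**Theorem 2.** *In Minkowski space the following statements hold.*

*(a) $Q(\sigma',\sigma)\,\iota_\sigma=\iota_{\sigma'}$ for all Cauchy surfaces. Thus quantum transport of the states of $\mathcal F$ is parallel transport.*

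*(b) Let $\sigma$ be a hyperplane. In the region $k^0>0$, $k\cdot k>(1-\delta)^2m^2$, the energy–momentum spectrum on $\mathcal K_\sigma$ is exactly the shell $k\cdot k=m^2$. Its spectral subspace is $\iota_\sigma\mathcal F$.*

*(c) For a hyperplane $\sigma$, the smallest closed subspace of $\mathcal K_\sigma$ that contains $\iota_\sigma\mathcal F$ and is stable under multiplication by bounded functions of position is $\mathcal K_\sigma$ itself.*

*Proof.* For $\varphi\in C_c^\infty(V^+)$, the section defined by (1) is regular, parallel and square integrable on hyperplanes. Statement (a) follows from Proposition 1 and density.

For (b), take the spatial Fourier transform of (14). The evolution between parallel hyperplanes is multiplication by $e^{-itH(\vec p)}$, where

$$H(\vec p)=\sum_jp_j\Gamma^j+mB .$$

With $k=(E,\vec p)$, the operator $E-H(\vec p)$ represents the form $k_a\gamma^a-mb$. For $k=\mu u$ with $u\in V^+$, this form is $\mu\gamma_u-mb$. By (6) and (8), it is boundedly invertible when $\mu>(1-\delta)m$ and $\mu\ne m$. At $\mu=m$ its kernel is spanned by $\eta_u$. The square-integrable superpositions of these eigenvectors are exactly the functions (1).

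For (c), suppose $f$ is orthogonal to all such multiples of states $\iota_\sigma\psi$. Choose a countable family of functions $\varphi$ dense in $C_c^\infty(V^+)$. For almost every $x$, the vector $f(x)$ is orthogonal to the amplitudes at $x$ of all the corresponding states. These amplitudes span a dense subspace of $\mathfrak h$, so $f=0$. ∎

The other states in $\mathcal K_\sigma$ have lower mass, negative energy, or non-timelike four-momentum. They propagate causally, and in flat space they do not mix with $\mathcal F$. By (c), they are required as soon as states may be cut off in position. Their presence is consistent with Hegerfeldt's theorem on the conflict between positive energy and causal sharp localisation [19].

## 8. Comparison with the Klein–Gordon equation

Fix the spacetime, a foliation and $\kappa$, and let $m\to\infty$. This is the regime in which the Compton wavelength and $\ell$ are small compared with the scales of the geometry.

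Let $S$ be a real smooth function and $\alpha$ a smooth function on an open subset of $M$. Assume that $u=\nabla S$ is future directed and that

$$u\cdot u=1,\qquad 2\,u\cdot\nabla\alpha+\alpha\,\Box S=0 . \tag{23}$$

Assume also that the support of $\alpha$ meets the slab $t_0\le t\le t_1$ in a compact subset of that open set. Then $\phi=\alpha e^{-imS}$ is a geometric optics solution of the Klein–Gordon equation:

$$(\Box+m^2)\phi=e^{-imS}\,\Box\alpha .$$

**Theorem 3.** *The amplitude $\Psi^0(x,v)=\phi(x)\,\eta_{u(x)}(v)$ satisfies*

$$\|Q(\sigma_t,\sigma_{t_0})\Psi^0_{t_0}-\Psi^0_t\|=O(1/m),$$

*uniformly for $t_0\le t\le t_1$. The norm of $\Psi^0_t$ is independent of $m$.*

*Proof.* For a future timelike covector $p$ at $x$, put $\eta(p)=\eta_{p/|p|}$. This is a smooth $\mathfrak h_x$-valued function of $p$. Define

$$\mathcal Lh=\Big[\tfrac12\,\alpha\,(\nabla_\mu\nabla_\nu S)\,\frac{\partial^2h}{\partial p_\mu\partial p_\nu}+(\nabla_\mu\alpha)\,\frac{\partial h}{\partial p_\mu}\Big]_{p=u}.$$

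By (23), $u^\mu\nabla_\mu\nabla_\nu S=0$. Hence, for every smooth $h$,

$$\mathcal L\big[(p\cdot p-1)h\big]=(\alpha\,\Box S+2\,u\cdot\nabla\alpha)\,h(u)=0 .$$

By (6), for each $\chi\in\mathfrak h_x$,

$$(p_\mu\gamma^\mu-b)(\chi,\eta(p))=(p\cdot p-1)\,\frac{b(\chi,\eta(p))}{|p|+1}.$$

Apply $\mathcal L$ to this identity. The right side gives zero. With $\chi_1=\mathcal L\eta$, the Leibniz rule on the left gives

$$(u_\mu\gamma^\mu-b)(\chi,\chi_1)+\gamma^\mu\big(\chi,\nabla_\mu(\alpha\eta_u)\big)=0 . \tag{24}$$

The section $\chi_1$ is regular and independent of $m$. Set

$$\Psi=e^{-imS}\Big(\alpha\eta_u+\frac im\chi_1\Big).$$

In the left side of (14), the term of order $m$ vanishes by (6), and the term of order $1$ vanishes by (24). What remains is

$$\frac im\,e^{-imS}\,\gamma^\mu(\chi,\nabla_\mu\chi_1).$$

Thus $\|R_t\|=O(1/m)$ on the slab. Since also $\|\Psi_t-\Psi^0_t\|=O(1/m)$, the claim follows from (22). ∎

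By (9), the current of $\Psi^0$ is a constant multiple of $|\alpha|^2u^\mu$. To this accuracy, probability flows along the geodesics tangent to $u$, and the phase decreases by $m$ per unit proper time. The estimate applies as long as $S$ stays smooth on the support of $\alpha$, that is, before caustics form.

## 9. Conclusion

The flat-space equality of quantum and parallel transport established in [2] extends to a transport law on every globally hyperbolic spacetime. The law requires the Poincaré covariant derivative to vanish after contraction with the probability current. Its propagator is the strong limit of a phase space path integral with the contact point measure. It is unitary, causal and gauge covariant, and it depends only on the initial and final Cauchy surfaces. It agrees exactly with stochastic quantum mechanics on the flat one-particle space, and with the Klein–Gordon equation in the geometric optics limit.

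We have not determined the curvature corrections beyond that limit, including the rate of transitions to the lower part of the mass spectrum. An extension to nonzero spin along the lines of [5] would require an analogue of Lemma 1.
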